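\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Integral values of the ratio of two linear recurrences]{A sharp bound for the number of integral values of the ratio of two linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{abstract}
Let $F$ and $G$ be complex linear recurrences whose roots generate a torsion-free group and whose ratio is not a linear recurrence.
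Let $\cN$ be the set of positive integers $n$ for which $F(n)/G(n)$ lies in a given finitely generated ring.
Over number fields, Sanna showed that $\cN$ has $O(x(\log\log x/\log x)^h)$ elements up to $x$, for an explicit positive integer $h$.
We prove, with no algebraicity assumption, that every interval of length $x$ contains $O(x/(\log x)^h)$ elements of $\cN$.
Over number fields the bound is uniform in the coefficients of the numerator, and in this form we show unconditionally that it is optimal for every denominator.
When the denominator has only simple rational roots, we describe $\cN$ in terms of prime $h$-tuples, with $O(x^{1-\kappa\log\log\log x/\log\log x})$ exceptions up to $x$, for some $\kappa>0$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear recurrence} is a sequence of the form $n\mapsto\sum_i f_i(n)\alpha_i^n$, where the sum is finite, the $f_i\in\CC[X]$ are nonzero, and the $\alpha_i\in\CC^*$ are distinct.
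The $\alpha_i$ are its \emph{roots}, and it is \emph{nondegenerate} if no quotient of two distinct roots is a root of unity.
By the Skolem--Mahler--Lech Theorem, the set of zeros of a linear recurrence is eventually periodic, and it is finite if the recurrence is nonzero and nondegenerate.
See~\cite{EPSW} for these facts.

Throughout, $F$ and $G\neq0$ are linear recurrences whose roots generate a torsion-free group $\Gamma$.
One can always reduce to this situation by passing to arithmetic progressions.
Given a finitely generated subring $\fR$ of $\CC$, we study
\begin{equation*}
\cN:=\{n\geq1: G(n)\neq0,\ F(n)/G(n)\in\fR\}.
\end{equation*}

The Hadamard-quotient Theorem of van der Poorten~\cite{vdP} says that $F/G$ is a linear recurrence as soon as $\cN$ has finite complement.
Corvaja and Zannier~\cite[Theorem~2]{CZ} obtained almost the same conclusion from a much weaker hypothesis (see \cite{NR,Nou} for recent variants).

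\begin{thm}[Corvaja--Zannier]\label{thm:CZ}
If $\cN$ is infinite, then $PF/G$ and $G/P$ are linear recurrences for some nonzero $P\in\CC[X]$.
\end{thm}

So, in order to bound $\cN$ when $F/G$ is not a linear recurrence, we may and do assume that
\begin{equation}\label{equ:HQ}
\frac{F}{G}=\frac{H}{Q},\qquad H(n)=\sum_{i=1}^r f_i(n)\,\alpha_i^n,\qquad \gcd(Q,f_1,\ldots,f_r)=1,
\end{equation}
where $Q\in\CC[X]$ is monic and nonconstant.
This representation is unique, and we call $Q$ the \emph{denominator} of $F/G$.
If $H_0$ collects the terms of $H$ with roots outside $\Gamma$, then $HG=QF$ gives $H_0G=0$, so $H_0=0$.
In particular, $H$ is nondegenerate.

We speak of the \emph{algebraic case} when $\fR$ and the roots and coefficients of $F$ and $G$ lie in a number field.
The same is then true of $H$ and $Q$.
If all the roots of $Q$ are algebraic, let $h$ be the number of distinct roots up to conjugacy over $\QQ$.
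For $Q\in\QQ[X]$, this is the number of distinct irreducible factors of $Q$.
If $Q$ has a transcendental root, let $h$ be any positive integer.

Write $\mathcal{S}(x):=\mathcal{S}\cap[1,x]$ for a set of integers $\mathcal{S}$.
In the algebraic case, Corvaja and Zannier~\cite[Corollary~2]{CZ} showed that $\#\cN(x)=o(x)$.
The best general estimate known to us is due to Sanna~\cite[Theorem~1.5 and Section~4]{San}.

\begin{thm}[Sanna]\label{thm:Sanna}
In the algebraic case, $\#\cN(x)\ll x\,(\log\log x/\log x)^h$ for all $x\geq3$.
\end{thm}

More is known when $G(n)=n$, $\fR=\ZZ$, and $F$ is a nondegenerate integer recurrence with simple roots.
Alba Gonz\'alez, Luca, Pomerance, and Shparlinski~\cite{ALPS} proved that $\#\cN(x)\ll x/\log x$.
If the roots of $F$ are integers, they also showed that all but $x\exp(-c\sqrt{\log x\log\log x})$ elements of $\cN(x)$, for some $c>0$, have the form $mp$ with $p$ prime and $F(m)=0$.
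Put
\begin{equation*}
\lambda=\lambda(x):=\frac{\log\log\log x}{\log\log x}.
\end{equation*}
For Lucas sequences, Sanna~\cite{SanLucas}, extending work of Luca and Tron~\cite{LT}, obtained $\#\cN(x)\leq x^{1-(1/2+o(1))\lambda}$.
This has the shape of Pomerance's bound for pseudoprimes~\cite{Pom}.

Our main result removes the factor $\log\log x$ and the algebraicity assumption from Theorem~\ref{thm:Sanna}, and it applies to every interval.

\begin{thm}\label{thm:main}
For all $M\geq0$ and $x\geq2$, we have
\begin{equation*}
\#\big(\cN\cap(M,M+x]\big)\ll_{F,G,\fR,h}\frac{x}{(\log x)^h}.
\end{equation*}
\end{thm}

As observed in~\cite{San}, the Hardy--Littlewood conjecture~\cite{HL} implies that this order of magnitude is attained for certain $F$ and $G$.
The next theorem gives a uniform version of the bound and shows, without any conjecture, that it is optimal for every denominator.

\begin{thm}\label{thm:sharp}
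Let $\fR$ be a finitely generated subring of a number field, and let $Q\in\fR[X]$ be any nonconstant polynomial, with $h$ distinct roots up to conjugacy over $\QQ$.
Let $r\geq2$ and let $\alpha_1,\ldots,\alpha_r\in\fR$ be nonzero, with $\alpha_r=1$ and with no $\alpha_i/\alpha_j$ $(i\neq j)$ a root of unity.
Let $\mathcal{H}$ be the family of all sequences $H(n)=\sum_i f_i(n)\alpha_i^n$ such that $f_1,\ldots,f_r\in\fR[X]$ generate, together with $Q$, the unit ideal of $\fR[X]$.
Then, for all sufficiently large $x$,
\begin{equation*}
\max_{H\in\mathcal{H},\;M\geq0}\#\big\{n\in(M,M+x]: Q(n)\neq0,\ H(n)/Q(n)\in\fR\big\}\asymp\frac{x}{(\log x)^h},
\end{equation*}
with constants depending only on $\fR,Q,\alpha_1,\ldots,\alpha_r$.
The lower bound already holds for the sequences $H(n)=\alpha_1^n+\cdots+\alpha_{r-1}^n-c$ with $c\in\fR$.
\end{thm}

For instance, if $G\in\ZZ[X]$ has $h\geq1$ distinct irreducible factors over $\QQ$, then
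\begin{equation*}
\max_{c\in\ZZ,\;M\geq0}\#\{n\in(M,M+x]: G(n)\mid 2^n-c\}\asymp_G\frac{x}{(\log x)^h}.
\end{equation*}

For an individual pair $F,G$ we can say much more if $Q$ has a rational root.
Suppose that we are in the algebraic case and that $Q(a/b)=0$, where $b\geq1$ and $\gcd(a,b)=1$.
Choose $\beta_i$ with $\beta_i^b=\alpha_i$, and for $\sigma\in\Gal(\overline{\QQ}/\QQ)$ put
\begin{equation}\label{equ:V}
V_\sigma(m):=\sum_{i=1}^r f_i(a/b)\,\beta_i^a\,\sigma(\beta_i)^m.
\end{equation}
These are finitely many nonzero nondegenerate linear recurrences.
Hence the set $\mathcal{Z}$ of positive integers at which some $V_\sigma$ vanishes is finite.
Let $\kappa:=2^{-r-8}$.

\begin{thm}\label{thm:rational}
In this situation, all but $O(x^{1-\kappa\lambda})$ elements $n$ of $\cN(x)$ satisfy $bn-a=mp$ with $m\in\mathcal{Z}$ and $p$ prime.
In particular, $\#\cN(x)\ll x^{1-\kappa\lambda}$ if $\mathcal{Z}$ is empty.
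\end{thm}

Apart from the value of $\kappa$, this extends the bounds of \cite{Pom,LT,SanLucas} to recurrences of every order, and it improves the exceptional set of~\cite{ALPS} while allowing arbitrary algebraic roots.
For example, $\mathcal{Z}$ is empty if $F(n)=2^n-3$ and $G$ is any polynomial with a rational root.
If $G(n)=n$ and $F(n)$ is the Perrin number, that is, the sum of the $n$th powers of the roots of $X^3-X-1$, then $\mathcal{Z}=\{1\}$.
So only $O(x^{1-\lambda/2048})$ composite $n\leq x$ divide the $n$th Perrin number.

Now suppose that $Q=\prod_{j=1}^h(X-a_j/b_j)$, with distinct fractions in lowest terms and $b_j\geq1$.
Fix a Galois number field $\LL$ that contains a $b_j$th root of $\alpha_i$ for all $i$ and $j$.
A \emph{prime pattern} is specified by a residue class, positive integers $m_1,\ldots,m_h$, and conjugacy classes $C_1,\ldots,C_h$ of $\Gal(\LL/\QQ)$.
It consists of the positive integers $n$ in the residue class such that each $(b_jn-a_j)/m_j$ is a prime, unramified in $\LL$, with Frobenius class $C_j$.

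\begin{thm}\label{thm:split}
In the algebraic case, suppose that all the roots of $Q$ are simple and rational.
Then there are prime patterns $\mathcal{T}_1,\ldots,\mathcal{T}_k$ $(k\geq0)$, with pairwise finite intersections and each contained in $\cN$ up to a finite set, such that
\begin{equation*}
\#\cN(x)=\#\mathcal{T}_1(x)+\cdots+\#\mathcal{T}_k(x)+O(x^{1-\kappa\lambda}).
\end{equation*}
\end{thm}

It is natural to expect the following.
\begin{itemize}
\item[(HL)] Every infinite prime pattern $\mathcal{T}$ satisfies $\#\mathcal{T}(x)\sim Cx/(\log x)^h$ for some $C>0$.
\end{itemize}
For $h=1$ this follows from Chebotarev's theorem.
If $\LL$ is abelian, the Frobenius conditions are congruences, and (HL) follows from the usual Hardy--Littlewood conjecture for linear forms.
Theorem~\ref{thm:split} gives at once the following dichotomy.

\begin{cor}\label{cor:dichotomy}
In the situation of Theorem~\ref{thm:split}, assume \textup{(HL)}.
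Then either $\#\cN(x)\sim Cx/(\log x)^h$ for some $C>0$, or $\#\cN(x)\ll x^{1-\kappa\lambda}$.
\end{cor}

As an illustration, take $F(n)=(2^n-2)(2^{n+2}-2)$, $G(n)=n(n+2)$, and $\fR=\ZZ$.
The roots $0$ and $-2$ give $\mathcal{Z}=\{1\}$ and $\mathcal{Z}=\{1,3\}$, respectively.
By Theorem~\ref{thm:rational} and Fermat's little theorem, $\#\cN(x)$ equals, up to $O(x^{1-\kappa\lambda})$, the number of primes $p\leq x$ for which $p+2$ or $(p+2)/3$ is prime.
The Hardy--Littlewood conjecture then gives $\#\cN(x)\sim Cx/(\log x)^2$ with $C=\frac{10}{3}\prod_{p>2}(1-(p-1)^{-2})$.

\subsection*{Notation}

The letters $p$ and $\ell$ are reserved for primes, and $\omega(m)$ is the number of distinct prime factors of $m$.
The symbols $O$, $o$, $\ll$, $\gg$, $\asymp$ have their standard meaning.
Unless we say otherwise, implied constants may depend on the recurrences, polynomials, and rings that have been fixed.
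Whenever $\lambda$ appears, $x$ is sufficiently large.

\section{Preliminaries}

We begin with two standard tools.
The first follows from~\cite[Lemma~2.1]{San} by partial summation, and the second is a case of Brun's sieve~\cite[Theorem~2.2]{HR}.

\begin{lem}\label{lem:mertens}
Let $q\in\ZZ[X]$ have $h\geq1$ distinct irreducible factors over $\QQ$, and let $\rho_q(p)$ be its number of zeros modulo $p$.
Then $\sum_{p\leq x}\rho_q(p)/p=h\log\log x+O_q(1)$ for all $x\geq2$.
\end{lem}

\begin{lem}\label{lem:sieve}
Let $N\geq2$ and $D\geq1$.
For each $p\leq N$, let $\Omega_p$ be a set of at most $\min(D,p-1)$ residue classes modulo $p$.
Then any interval of length $N$ contains $\ll_D N\prod_{p\leq N}(1-\#\Omega_p/p)$ integers that lie in none of these classes.
\end{lem}

Next we need a version of Szemer\'edi's cube lemma~\cite{Sze} with a bound for the sides.

\begin{lem}\label{lem:cube}
Let $k\geq0$, $B\geq1$, and $N\geq B^{2^k}$.
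If $\mathcal{A}\subseteq\{1,\ldots,N\}$ has at least $8N/B$ elements, then there are positive integers $m,t_1,\ldots,t_k$ with $t_1\cdots t_k\leq B^{2^k-1}$ such that $m+\sum_{i\in I}t_i\in\mathcal{A}$ for every $I\subseteq\{1,\ldots,k\}$.
\end{lem}
\begin{proof}
The case $k=0$ is clear, so let $k\geq1$.
There are at least $8N/B-1$ gaps between consecutive elements of $\mathcal{A}$, and fewer than $4N/B$ of them exceed $B/4$.
So at least $2N/B$ gaps are at most $B/4$, and some value $t_1\leq B/4$ occurs at least $8N/B^2$ times.
Apply the case $k-1$, with $B^2$ in place of $B$, to $\{m\in\mathcal{A}:m+t_1\in\mathcal{A}\}$.
\end{proof}

From now on, $\KK$ denotes a Galois number field of degree $d$, with ring of integers $\cO_\KK$, and $\cO:=\cO_\KK[1/s]$ for a positive integer $s$.
Every finitely generated subring of $\overline{\QQ}$ lies in such a ring.
By a \emph{prime of $\cO$} we mean a nonzero prime ideal; it lies above some $p\nmid s$.
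A \emph{primitive power sum} over $\cO$ is a sequence
\begin{equation*}
U(n)=\sum_{i=1}^r c_i\,\alpha_i^n,
\end{equation*}
where the $\alpha_i$ are units of $\cO$, no $\alpha_i/\alpha_j$ ($i\neq j$) is a root of unity, and $c_1,\ldots,c_r\in\cO$ generate the unit ideal.
Some $c_i$ may be zero.

Fix such a $U$.
For $p\nmid s$, let $\Ord(p)$ be the set of multiplicative orders of the $\alpha_i/\alpha_j$ ($i\neq j$) modulo the primes of $\cO$ above $p$.
Its elements divide $p^d-1$.
Call $p$ \emph{exceptional} if $p\mid s$ or if $\Ord(p)$ has an element smaller than $p^{1/4}$.
The set $\mathcal{E}$ of exceptional primes does not depend on the $c_i$.
Part (ii) of the next lemma is~\cite[Lemma~A.2]{CZ}.

\begin{lem}\label{lem:few}
\textup{(i)} Let $V(m)=\sum_i v_i\gamma_i^m$ with fixed $v_i,\gamma_i\in\cO$.
If $m\geq1$ and $V(m)\neq0$, then $V(m)$ lies in $O(m)$ primes of $\cO$.

\textup{(ii)} We have $\#\mathcal{E}(x)\ll x^{1/2}$.
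\end{lem}
\begin{proof}
For a suitable constant integer $A$, the number $s^{Am}V(m)$ is a nonzero algebraic integer whose norm has absolute value $\exp(O(m))$.
This gives (i).
For (ii), apply (i) to $(\alpha_i/\alpha_j)^m-1$ and sum over $m\leq x^{1/4}$.
\end{proof}

The following is a variant of~\cite[Proposition~A.1]{CZ}.
It will be important that the same $t$ works for all the primes involved.

\begin{lem}\label{lem:zeros}
Let $\mathfrak{P}$ be a set of primes of $\cO$, let $B\geq1$, and let $N\geq B^{2^{r-1}}$.
Suppose that, among $N$ consecutive terms $n$ of an arithmetic progression with difference $e\geq1$, at least $8N/B$ satisfy $U(n)\in\fp$ for all $\fp\in\mathfrak{P}$.
Then there is a positive integer $t\leq B^{2^{r-1}-1}$ such that $\Ord(p)$ contains a divisor of $et$ for every $p$ lying below a member of $\mathfrak{P}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cube}, there are an integer $n$ and positive integers $t_1,\ldots,t_{r-1}$, with product $t\leq B^{2^{r-1}-1}$, such that $U(n+e\sum_{i\in I}t_i)\in\fp$ for all $I\subseteq\{1,\ldots,r-1\}$ and all $\fp\in\mathfrak{P}$.
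Fix $\fp\in\mathfrak{P}$, and renumber the terms of $U$ so that $c_r\notin\fp$.
Let $E$ be the shift operator on sequences.
Applying $\prod_{i<r}(E^{et_i}-\alpha_i^{et_i})$ to $U$ and evaluating at $n$, we get
\begin{equation*}
c_r\,\alpha_r^n\prod_{i<r}\big(\alpha_r^{et_i}-\alpha_i^{et_i}\big)\in\fp.
\end{equation*}
Hence $(\alpha_r/\alpha_i)^{et}\equiv1\pmod\fp$ for some $i<r$.
\end{proof}

The next two lemmas show that the conclusion of Lemma~\ref{lem:zeros} can rarely hold for all the prime factors of $e$.
As in~\cite{Pom}, we use Rankin's trick with a parameter of size about $\lambda$.
Put $\varepsilon:=\lambda/32$ and
\begin{equation*}
\mathcal{P}_m:=\mathcal{E}\cup\{p:\gcd(p^d-1,m)\geq p^{1/8}\}.
\end{equation*}

\begin{lem}\label{lem:primesum}
As $x\to+\infty$, we have $\sum_{p\in\mathcal{P}_m}p^{\varepsilon-1}\leq(\log x)^{o(1)}$, uniformly for positive integers $m\leq x^2$.
\end{lem}
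\begin{proof}
The primes of $\mathcal{E}$ contribute $O(1)$, by Lemma~\ref{lem:few}.
Let $Y=2^j$ with $j\geq0$, and let $p\in(Y,2Y]$ belong to $\mathcal{P}_m\setminus\mathcal{E}$.
Then either $\gcd(p^d-1,m)$ has a prime factor larger than $Y^{1/2}$, or, multiplying its prime factors one at a time, we find that it has a divisor $k$ with $Y^{1/8}<k\leq Y^{5/8}$.
Recall that, for every $k$, the congruence $X^d\equiv1\pmod k$ has at most $2d^{\omega(k)}$ solutions.

Since $\omega(m)\ll\log x$, the number of $p$ of the first kind is
\begin{equation*}
\ll\min(Y,Y^{1/2}\log x)\leq Y^{1-2\varepsilon}(\log x)^{4\varepsilon}.
\end{equation*}
Since $16\varepsilon=\lambda/2$, the number of $p$ of the second kind is
\begin{equation*}
\ll Y\sum_{\substack{k\mid m\\ k>Y^{1/8}}}\frac{d^{\omega(k)}}{k}
\leq Y^{1-2\varepsilon}\sum_{k\mid m}d^{\omega(k)}k^{\lambda/2-1}
\leq Y^{1-2\varepsilon}\exp\Big(4d\sum_{\ell\mid m}\ell^{\lambda/2-1}\Big).
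\end{equation*}
Moreover,
\begin{equation*}
\sum_{\ell\mid m}\ell^{\lambda/2-1}\leq(\log x)^{\lambda/2}\Big(\sum_{\ell\leq\log x}\frac1\ell+\frac{\omega(m)}{\log x}\Big)\ll(\log\log x)^{1/2}\log\log\log x.
\end{equation*}
Thus there are at most $Y^{1-2\varepsilon}(\log x)^{o(1)}$ primes of the two kinds, uniformly in $Y$.
The claim follows, because $\sum_{j\geq0}2^{-j\varepsilon}\ll1/\varepsilon=(\log x)^{o(1)}$.
\end{proof}

\begin{lem}\label{lem:closed}
For a positive integer $t$, let $\mathcal{D}_t$ be the set of positive integers $e$ such that $\Ord(p)$ contains a divisor of $et$ for every $p\mid e$ with $p\nmid s$.
If $x$ is sufficiently large, then for all $t\leq x$ we have
\begin{equation*}
\sum_{\substack{e\in\mathcal{D}_t\\ x^{1/3}\leq e\leq x}}\frac1e\leq x^{-\lambda/400}.
\end{equation*}
\end{lem}
\begin{proof}
We claim that each $e\in\mathcal{D}_t$ can be written as $e=uv$, where $u\geq e^{1/4}$ and all the prime factors of $u$ lie in $\mathcal{P}_{vt}$.

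For each $p\mid e$ outside $\mathcal{E}$, choose $z_p\in\Ord(p)$ dividing $et$.
Then $z_p\geq p^{1/4}$ and $z_p\mid p^d-1$.
Colour each prime factor of $e$ red or blue, independently and with equal probabilities, and let $e_1$ be the largest divisor of $e$ composed of blue primes.
Say that $p$ is \emph{selected} if it is red and either $p\in\mathcal{E}$ or $\gcd(z_p,e_1t)\geq z_p^{1/2}$.

Suppose that $p\notin\mathcal{E}$ is red, and let $e_2$ be the largest divisor of $e$ composed of red primes other than $p$.
As $p\nmid z_p$, we have $z_p\mid e_1e_2t$, and so
\begin{equation*}
\gcd(z_p,e_1t)\cdot\gcd(z_p,e_2t)\geq z_p.
\end{equation*}
Reversing the colours of all the primes other than $p$ interchanges $e_1$ and $e_2$.
Therefore every prime factor of $e$ is selected with probability at least $1/4$.
If $u$ is the largest divisor of $e$ composed of selected primes, then the expectation of $\log u$ is at least $\frac14\log e$.
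Fix a colouring with $u\geq e^{1/4}$ and put $v:=e/u$.
Since $e_1\mid v$, all the selected primes lie in $\mathcal{P}_{vt}$, which proves the claim.

By the claim and Lemma~\ref{lem:primesum}, the sum in the statement is at most
\begin{equation*}
\sum_{v\leq x}\frac1v\cdot x^{-\varepsilon/12}\prod_{p\in\mathcal{P}_{vt}}\big(1-p^{\varepsilon-1}\big)^{-1}
\leq(1+\log x)\,x^{-\lambda/384}\exp\big((\log x)^{o(1)}\big)\leq x^{-\lambda/400}.\qedhere
\end{equation*}
\end{proof}

To pass from $\CC$ to number fields, we use a specialization lemma of a familiar kind.

\begin{lem}\label{lem:special}
Let $\mathfrak{A}$ be a finitely generated subring of $\CC$, let $w\in\mathfrak{A}$ be nonzero, and suppose that none of $\gamma_1,\ldots,\gamma_k\in\mathfrak{A}$ is a root of unity.
Then there is a ring homomorphism $\varphi:\mathfrak{A}\to\overline{\QQ}$ such that $\varphi(w)\neq0$ and no $\varphi(\gamma_i)$ is a root of unity.
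\end{lem}
\begin{proof}
By Noether normalization, the algebra $A:=\QQ\mathfrak{A}$ is a finite module, say with $D$ generators, over a polynomial ring $A_0$ over $\QQ$.
Every homomorphism $A_0\to\QQ$ extends to a homomorphism $A\to\overline{\QQ}$, whose image has degree at most $D$.
Choose $N\geq1$ such that $\zeta^N=1$ for all roots of unity $\zeta$ of degree at most $D$.
The element $w\prod_i(\gamma_i^N-1)$ is nonzero and integral over $A_0$, so it divides in $A$ a nonzero polynomial $w_0\in A_0$.
Now extend the evaluation at a rational point where $w_0$ does not vanish.
\end{proof}

The last lemma allows us to handle rings that are not integrally closed.
It relies on the following consequence of the Subspace Theorem (see~\cite[Lemma~4.1]{GW}).
Let $V$ be a nondegenerate linear recurrence with roots and coefficients in $\KK$, and let $|\cdot|_v$ be an absolute value of $\KK$ such that $|\gamma|_v\geq1$ for some root $\gamma$ of $V$.
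Then, for every $\eta>0$,
\begin{equation}\label{equ:growth}
|V(n)|_v>\exp(-\eta n)\quad\text{for all sufficiently large }n.
\end{equation}

\begin{lem}\label{lem:ring}
Let $\fR$ be a finitely generated subring of $\cO$.

\textup{(i)} For every subring $\mathfrak{A}$ of $\KK$ and every integer $g\neq0$, the ring $\mathfrak{A}/g\mathfrak{A}$ is finite.

\textup{(ii)} There is a positive integer $g_0$ with this property: if $w\in\fR$, if $k$ is a positive integer coprime to $g_0s$, and if $w/k\in\cO$, then $w/k\in\fR$.

\textup{(iii)} If $W$ is a nondegenerate linear recurrence with roots and coefficients in $\KK$, then the set $\{n\geq1:W(n)\in\fR\}$ is eventually periodic.
\end{lem}
\begin{proof}
(i) Any finite subset of $\mathfrak{A}$ generates a free abelian group of rank at most $d$, so it meets at most $|g|^d$ classes modulo $g\mathfrak{A}$.

(ii) The field of fractions of $\fR$ is $\KK_0:=\QQ\fR$, so $g_0\cO_{\KK_0}\subseteq\fR$ for some positive integer $g_0$.
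If $w/k\in\cO$, then $s^jw/k\in\cO_{\KK_0}$ for some $j$.
Hence the products of $w/k$ with the coprime integers $g_0s^j$ and $k$ both lie in $\fR$, and so does $w/k$.

(iii) Suppose that a root $\gamma$ of $W$ is not integral over $\fR$.
Then there is a nonarchimedean absolute value of $\KK$ that is at most $1$ on $\fR$ and satisfies $|\gamma|_v>1$.
By \eqref{equ:growth} applied to $W(n)/\gamma^n$, we have $|W(n)|_v\to+\infty$, and our set is finite.

Otherwise, the ring $\mathfrak{A}$ generated by $\fR$ and the roots of $W$ is a finite $\fR$-module.
So is the $\mathfrak{A}$-module $\mathfrak{M}$ generated by the coefficients of the polynomials appearing in $W$.
As $\fR$ is Noetherian, $g(\mathfrak{M}\cap\KK_0)\subseteq\fR$ for some positive integer $g$.
By (i), the sequence $W(n)\in\mathfrak{M}$ is eventually periodic modulo $g\mathfrak{M}$.
The set of $n$ with $W(n)\in\KK_0$ is eventually periodic too, by the Skolem--Mahler--Lech Theorem applied to $\sigma(W(n))-W(n)$ for $\sigma\in\Gal(\KK/\KK_0)$.
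Finally, if $W(n)$ and $W(n')$ lie in $\KK_0$ and are congruent modulo $g\mathfrak{M}$, then $W(n)-W(n')\in\fR$.
The claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

As in \cite{CZ,ALPS,San}, we sieve by the primes dividing the denominator.
In~\cite{San} the primes below a power of $\log x$ are left out of the sieve, which is the source of the factor $\log\log x$.
We keep them, classify $n$ according to the largest sifting prime that occurs, and sieve a second time inside the few residue classes that this prime allows.

\begin{prop}\label{prop:sieve}
Let $\theta_1,\ldots,\theta_h\in\cO$ be pairwise nonconjugate over $\QQ$, and let $U_j(n)=\sum_{i=1}^r c_{ij}\alpha_{ij}^n$ $(1\leq j\leq h)$ be primitive power sums over $\cO$.
Let $\mathcal{M}$ be the set of positive integers $n$ such that $n-\theta_j$ divides $U_j(n)$ in $\cO$ for every $j$.
Then
\begin{equation*}
\#\big(\mathcal{M}\cap(M,M+x]\big)\ll\frac{x}{(\log x)^h}
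\end{equation*}
for all $M\geq0$ and $x\geq2$.
The implied constant depends only on $\cO$, the $\theta_j$, and the $\alpha_{ij}$.
\end{prop}
\begin{proof}
No constant in this proof depends on $M$ or on the $c_{ij}$.
The monic minimal polynomials of the $\theta_j$ over $\QQ$ are distinct and have coefficients in $\ZZ[1/s]$.
Let $q\in\ZZ[X]$ be their product multiplied by a power of $s$, and put $\rho:=\rho_q$.
Let $\mathcal{P}$ be the set of primes $p>2\deg q$ that are exceptional for none of the $U_j$.
For such primes, $\rho(p)\leq\deg q<p/2$.
By Lemma~\ref{lem:few}, the sum of the reciprocals of the remaining primes converges.
Hence Lemma~\ref{lem:mertens} gives
\begin{equation}\label{equ:product}
\prod_{\ell\in\mathcal{P}\cap(y,z]}\Big(1-\frac{\rho(\ell)}{\ell}\Big)\ll\Big(\frac{\log y}{\log z}\Big)^h\qquad(2\leq y\leq z).
\end{equation}

Put $\delta:=2^{-r-1}$ and $T_p:=p(p^d-1)$.
We claim that, for $p\in\mathcal{P}$, the integers $n\in\mathcal{M}$ with $p\mid q(n)$ lie in $O(T_p/p^{1+\delta})$ residue classes modulo $T_p$.

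To see this, fix one of the $O(1)$ zeros $n_0$ of $q$ modulo $p$.
Any prime of $\cO$ above $p$ contains $n_0-\theta$ for some conjugate $\theta$ of some $\theta_j$.
Applying an automorphism of $\KK$, we find an index $j$ and a prime $\fp$ above $p$ with $n_0-\theta_j\in\fp$.
If $n=n_0+pm$ belongs to $\mathcal{M}$, then $U_j(n_0+pm)\in\fp$, and this condition depends only on $m$ modulo $N:=p^d-1$.
Suppose that it holds for at least $8N/p^\delta$ classes $m$.
Then Lemma~\ref{lem:zeros}, with $e=p$ and $B=p^\delta$, gives $t<p^{1/4}$ such that $pt$ is a multiple of an element of the set $\Ord(p)$ attached to $U_j$.
That element is coprime to $p$, so it divides $t$, and $p$ is exceptional.
This contradiction proves the claim.

We may assume that $z:=x^{1/(d+2)}\geq2$.
By Lemma~\ref{lem:sieve} and \eqref{equ:product}, there are $O(x/(\log x)^h)$ integers $n\in(M,M+x]$ for which $q(n)$ has no prime factor in $\mathcal{P}(z)$.

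For every other $n\in\mathcal{M}\cap(M,M+x]$, let $p$ be the largest element of $\mathcal{P}(z)$ dividing $q(n)$.
Fix $p$ and one of the classes provided by the claim, say $n=n_1+T_pk$.
Then $k$ ranges over an interval of length $x/T_p\geq z$.
By the maximality of $p$, the integer $k$ avoids $\rho(\ell)$ classes modulo $\ell$ for each $\ell\in\mathcal{P}\cap(p,z]$ not dividing $T_p$.
Fewer than $d$ primes $\ell>p$ divide $T_p$, so omitting them changes the product in \eqref{equ:product} by a factor of at most $2^d$.
By Lemma~\ref{lem:sieve}, the number of possible $k$ is therefore
\begin{equation*}
\ll\frac{x}{T_p}\Big(\frac{\log p}{\log x}\Big)^h.
\end{equation*}
Summing over the classes and over $p$, we obtain
\begin{equation*}
\#\big(\mathcal{M}\cap(M,M+x]\big)\ll\frac{x}{(\log x)^h}\Big(1+\sum_p\frac{(\log p)^h}{p^{1+\delta}}\Big)\ll\frac{x}{(\log x)^h}.\qedhere
\end{equation*}
\end{proof}

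Now we deduce Theorem~\ref{thm:main}.
By \eqref{equ:HQ}, there are polynomials $u_0,\ldots,u_r$ such that
\begin{equation}\label{equ:bezout}
u_0Q+u_1f_1+\cdots+u_rf_r=1.
\end{equation}
Call a subring $\mathfrak{A}$ of $\CC$ \emph{large enough} if it contains $\fR$, the $\alpha_i^{\pm1}$, the roots of $Q$, and the coefficients of all the polynomials in \eqref{equ:bezout}.
For a root $\xi$ of $Q$, put
\begin{equation*}
U_\xi(n):=\sum_{i=1}^r f_i(\xi)\,\alpha_i^n.
\end{equation*}
If $\mathfrak{A}$ is large enough, then evaluating \eqref{equ:bezout} at $\xi$ shows that the $f_i(\xi)$ generate the unit ideal of $\mathfrak{A}$.
Furthermore, $n-\xi$ divides both $Q(n)$ and $H(n)-U_\xi(n)$ in $\mathfrak{A}$.
Since $Q(n)$ divides $H(n)$ when $n\in\cN$, we see that
\begin{equation}\label{equ:divides}
n-\xi\ \text{ divides }\ U_\xi(n)\ \text{ in }\mathfrak{A},\quad\text{for all }n\in\cN.
\end{equation}

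Fix a finitely generated $\mathfrak{A}$ that is large enough.
We choose roots $\xi_1,\ldots,\xi_h$ of $Q$ and homomorphisms $\varphi_1,\ldots,\varphi_h:\mathfrak{A}\to\overline{\QQ}$, none of which sends a quotient $\alpha_i/\alpha_{i'}$ ($i\neq i'$) to a root of unity, so that the numbers $\theta_j:=\varphi_j(\xi_j)$ are pairwise nonconjugate.
If all the roots of $Q$ are algebraic, take pairwise nonconjugate $\xi_j$ and any homomorphisms given by Lemma~\ref{lem:special}; then $\theta_j$ is a conjugate of $\xi_j$.
If $Q$ has a transcendental root $\xi$, take $\xi_j:=\xi$ for all $j$ and choose the $\varphi_j$ one after another.
At the $j$th step, apply Lemma~\ref{lem:special} with $w=q_1(\xi)\cdots q_{j-1}(\xi)$, where $q_i\in\ZZ[X]$ is a minimal polynomial of $\theta_i$.

Let $\cO$ contain all the rings $\varphi_j(\mathfrak{A})$.
Then $U_j(n):=\varphi_j(U_{\xi_j}(n))$ is a primitive power sum over $\cO$.
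By \eqref{equ:divides}, $n-\theta_j$ divides $U_j(n)$ in $\cO$ for every $n\in\cN$.
Proposition~\ref{prop:sieve} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

Choose $\cO$ containing $\fR$, the $\alpha_i^{-1}$, and the roots of $Q$.
For each $H\in\mathcal{H}$, an identity \eqref{equ:bezout} holds in $\fR[X]$, so the same ring $\cO$ is large enough for all of them.
The upper bound now follows from \eqref{equ:divides} and Proposition~\ref{prop:sieve}, applied to $h$ nonconjugate roots of $Q$.

We turn to the lower bound.
Multiplying together suitable powers of the minimal polynomials of the roots of $Q$ and a suitable positive integer, we get $q\in\ZZ[X]$ that has $h$ distinct irreducible factors over $\QQ$ and is divisible by $Q$ in $\fR[X]$.
Fix a positive integer $n_0$ with $g:=q(n_0)\neq0$, and put $W(n):=\alpha_1^n+\cdots+\alpha_{r-1}^n$.
By Lemma~\ref{lem:ring}(i), $W$ is eventually periodic modulo $g\fR$.
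Let $T$ be a positive multiple of its period and of $g^2$ that exceeds the distance between any two complex roots of $q$.
Then
\begin{equation*}
R(X):=q(n_0+TX)/g\in1+gX\ZZ[X].
\end{equation*}
In particular, $\rho_R(p)\leq\min(\deg R,p-1)$ for every $p$.

Any two roots of $R$ are at distance less than $1$.
So the resultant of $R(X)$ and $R(X+j)$, which is a polynomial in $j$, is a nonzero integer for all integers $j\geq1$.
Choose a constant $A\geq1$ such that its absolute value is at most $x^A$ whenever $x\geq2$ and $1\leq j\leq x$.

The integers $k$ for which $R(k)$ has no prime factor $p\leq x^A$ form a periodic set.
By Lemma~\ref{lem:mertens}, its density is
\begin{equation*}
\prod_{p\leq x^A}\Big(1-\frac{\rho_R(p)}{p}\Big)\gg\frac1{(\log x)^h}.
\end{equation*}
By averaging, there are arbitrarily large integers $k_0$ for which the set $\mathcal{K}$ of such $k$ in $(k_0,k_0+\lfloor x/T\rfloor]$ has $\gg x/(\log x)^h$ elements.
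We take $k_0$ so large that all the $W(n_0+Tk)$, for $k\in\mathcal{K}$, are congruent modulo $g\fR$ to a single $w\in\fR$.

A common prime factor of $R(k)$ and $R(k+j)$ divides the resultant above.
Hence the integers $R(k)$, for $k\in\mathcal{K}$, are pairwise coprime.
They are also nonzero and coprime to $g$.
By the Chinese Remainder Theorem, there is $c\in\fR$ with
\begin{equation*}
c\equiv w\pmod{g\fR},\qquad c\equiv W(n_0+Tk)\pmod{R(k)\fR}\quad(k\in\mathcal{K}).
\end{equation*}
The sequence $H:=W-c$ belongs to $\mathcal{H}$, since $f_1=1$.
If $n=n_0+Tk$ with $k\in\mathcal{K}$, then $q(n)=gR(k)$ is nonzero and divides $H(n)$ in $\fR$, so the same is true of $Q(n)$.
All these $n$ lie in $(M,M+x]$, where $M:=n_0+Tk_0$. \qed

\section{Proof of Theorem~\ref{thm:rational}}

Choose $\cO$ large enough and containing the $\beta_i^{\pm1}$, with $s$ divisible by $b$ and by all the primes that ramify in $\KK$.
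Then $U:=U_{a/b}$ is a primitive power sum over $\cO$.
By \eqref{equ:divides}, $bn-a$ divides $U(n)$ in $\cO$ for every $n\in\cN$.
We discard the $O(x^{2/3})$ positive integers $n$ with $bn-a\leq x^{2/3}$, and split the rest of $\cN(x)$ into
\begin{align*}
\cN_1&:=\{n: bn-a\text{ has a prime factor }p>x^{2/3}\},\\
\cN_2&:=\{n: bn-a\text{ has no prime factor }p>x^{2/3}\}.
\end{align*}

For $\cN_1$ we use a Frobenius congruence, extending an argument from the last section of~\cite{ALPS}.
Suppose that $bn-a=mp$ with $p\nmid s$.
Let $\fp$ be a prime of $\cO$ above $p$, and let $\sigma\in\Gal(\KK/\QQ)$ be its Frobenius automorphism.
Then $n\equiv a/b$ and $\alpha_i^n=\beta_i^{a+mp}\equiv\beta_i^a\sigma(\beta_i)^m$ modulo $\fp$, so that
\begin{equation}\label{equ:frobenius}
H(n)\equiv U(n)\equiv V_\sigma(m)\pmod\fp.
\end{equation}
If $n\in\cN_1$ and $p>x^{2/3}$, then $m\ll x^{1/3}$ and $V_\sigma(m)\in\fp$.
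For each $m\notin\mathcal{Z}$, Lemma~\ref{lem:few}(i) leaves $O(m)$ possibilities for $p$.
Summing over $m$, we find that all but $O(x^{2/3})$ elements of $\cN_1$ have the form stated in the theorem.

If $n\in\cN_2$, then $bn-a$ has a divisor $e\in[x^{1/3},x^{2/3}]$.
Indeed, either one of its prime factors lies in this interval, or all of them are smaller than $x^{1/3}$ and we can multiply them one at a time.
Fix such an $e$.
It is coprime to $b$, so the positive integers $n\leq x$ with $e\mid bn-a$ are $N$ consecutive terms of a progression with difference $e$, where $x^{1/3}/2\leq N\leq2x/e$.
For those that belong to $\cN$, the number $U(n)$ lies in every prime of $\cO$ containing $e$.
Put
\begin{equation*}
B:=x^{\lambda/(200\cdot2^r)},\qquad\text{so that}\qquad B^{2^{r-1}}=x^{\lambda/400}\leq N.
\end{equation*}
By Lemma~\ref{lem:zeros}, either fewer than $8N/B$ of these terms belong to $\cN$, or $e\in\mathcal{D}_t$ for some $t\leq x^{\lambda/400}/B$.
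Therefore, by Lemma~\ref{lem:closed},
\begin{equation*}
\#\cN_2\leq\sum_{e\leq x}\frac{16x}{eB}+\sum_{t\leq x^{\lambda/400}/B}\ \sum_{\substack{e\in\mathcal{D}_t\\ x^{1/3}\leq e\leq x}}\frac{2x}{e}\ll\frac{x\log x}{B}\ll x^{1-\kappa\lambda},
\end{equation*}
because $\kappa<1/(200\cdot2^r)$ and $\log x=x^{o(\lambda)}$. \qed

\section{Proof of Theorem~\ref{thm:split}}

For each root $a_j/b_j$, choose the numbers $\beta_i$ in $\LL$.
Let $V_{j,\sigma}$ be the corresponding recurrences \eqref{equ:V}, which depend only on the restriction of $\sigma$ to $\LL$, and let $\mathcal{Z}_j$ be the corresponding finite set.
Take $\KK\supseteq\LL$ and $\cO$ as in the previous section, for all $j$ simultaneously.

For $\mathbf{m}=(m_1,\ldots,m_h)\in\mathcal{Z}_1\times\cdots\times\mathcal{Z}_h$, let $\mathcal{S}_\mathbf{m}$ be the set of positive integers $n$ for which all the numbers $p_j:=(b_jn-a_j)/m_j$ are prime.
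For large $n$, the prime $p_j$ is the largest prime factor of $b_jn-a_j$, so these sets have pairwise finite intersections.
By Theorem~\ref{thm:rational}, their union contains all but $O(x^{1-\kappa\lambda})$ elements of $\cN(x)$.
It remains to show that each $\cN\cap\mathcal{S}_\mathbf{m}$ is, up to a finite set, a finite disjoint union of prime patterns.

Let $n\in\mathcal{S}_\mathbf{m}$ be sufficiently large.
Then the $p_j$ are distinct, because the $a_j/b_j$ are, and none of them divides $g_0sm_1\cdots m_h$, where $g_0$ is given by Lemma~\ref{lem:ring}(ii).
We have
\begin{equation*}
\frac{F(n)}{G(n)}=\frac{W(n)}{p_1\cdots p_h},\qquad\text{where}\qquad W:=\frac{b_1\cdots b_h}{m_1\cdots m_h}\,H.
\end{equation*}
The $p_j$ are unramified in $\KK$.
So, by Lemma~\ref{lem:ring}(ii), $n\in\cN$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $W(n)\in\fR$;
\item[(b)] for each $j$, the number $H(n)$ lies in every prime $\fp$ of $\cO$ above $p_j$.
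\end{itemize}

By Lemma~\ref{lem:ring}(iii), condition (a) depends only on the class of $n$ modulo a fixed integer.
By \eqref{equ:frobenius}, we have $H(n)\in\fp$ if and only if $V_{j,\sigma}(m_j)\in\fp$, where $\sigma$ is the Frobenius automorphism of $\fp$.
There are only finitely many numbers $V_{j,\sigma}(m_j)$ and $p_j$ is large, so this happens if and only if $V_{j,\sigma}(m_j)=0$.
As $\fp$ runs over the primes above $p_j$, the restriction of $\sigma$ to $\LL$ runs over the Frobenius class of $p_j$ in $\Gal(\LL/\QQ)$.
Hence (b) depends only on the Frobenius classes of $p_1,\ldots,p_h$, and the proof is complete. \qed

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the best bound that is uniform in the numerator and in the interval.
For a single pair $F,G$ in the algebraic case, we expect the dichotomy of Corollary~\ref{cor:dichotomy} to hold without any assumption on $Q$.
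Theorem~\ref{thm:rational} confirms this whenever some rational root of $Q$ has $\mathcal{Z}=\varnothing$.
We have not proved it in general, and there are two obstacles.

The first is a multiple root.
For $F(n)=2^n-2$, $G(n)=n^2$, and $\fR=\ZZ$, Theorem~\ref{thm:rational} shows that $\#\cN(x)$ differs by $O(x^{1-\kappa\lambda})$ from the number of Wieferich primes up to $x$.
Thus even the estimate $\#\cN(x)=o(x/\log x)$ is equivalent to these primes having relative density zero.
This appears to be open; see~\cite{Wie} for recent progress.

The second is an irrational root.
Here we expect that the smaller alternative always holds.
A proof would have to show, for example, that only $o(x/\log x)$ integers $n\leq x$ make $n^2+1$ a prime divisor of $2^n-3$.
By Theorem~\ref{thm:sharp}, no argument that is uniform in both the numerator and the interval can improve on the order $x/(\log x)^h$.

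\begin{thebibliography}{99}

\bibitem{ALPS}
J.~J. Alba~Gonz\'alez, F.~Luca, C.~Pomerance, and I.~E. Shparlinski, \emph{On numbers $n$ dividing the $n$th term of a linear recurrence}, Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), no.~2, 271--289.

\bibitem{CZ}
P.~Corvaja and U.~Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. \textbf{149} (2002), no.~2, 431--451.

\bibitem{EPSW}
G.~Everest, A.~van~der Poorten, I.~Shparlinski, and T.~Ward, \emph{Recurrence sequences}, Mathematical Surveys and Monographs, vol.~104, American Mathematical Society, Providence, RI, 2003.

\bibitem{GW}
N.~Grieve and J.~T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

\bibitem{HR}
H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

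\bibitem{HL}
G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio numerorum'; III: On the expression of a number as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{LT}
F.~Luca and E.~Tron, \emph{The distribution of self-Fibonacci divisors}, Advances in the theory of numbers, Fields Inst. Commun., vol.~77, 2015, pp.~149--158.

\bibitem{NR}
P.~S. Nair and S.~S. Rout, \emph{The quotient problem for linear recurrence sequences}, preprint (2026), arXiv:2605.05784.

\bibitem{Nou}
A.~Noubissie, \emph{On quantitative aspects of ideal membership certificate and GCD inequality for polynomials evaluated at almost units}, preprint (2026), arXiv:2611.11341.

\bibitem{Pom}
C.~Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{San}
C.~Sanna, \emph{Distribution of integral values for the ratio of two linear recurrences}, J. Number Theory \textbf{180} (2017), 195--207.

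\bibitem{SanLucas}
C.~Sanna, \emph{On numbers $n$ dividing the $n$th term of a Lucas sequence}, Int. J. Number Theory \textbf{13} (2017), no.~3, 725--734.

\bibitem{Sze}
E.~Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. \textbf{20} (1969), 89--104.

\bibitem{vdP}
A.~J. van~der Poorten, \emph{Solution de la conjecture de Pisot sur le quotient de Hadamard de deux fractions rationnelles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), no.~3, 97--102.

\bibitem{Wie}
\emph{More than one third of primes are non-Wieferich}, preprint (2026), arXiv:2612.36233.

\end{thebibliography}

\end{document}
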